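\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sphere}{\mathbb{S}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\sys}{sys}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A short proof of the effective bounds on characterising slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sorya and Wakelin extracted from the JSJ decomposition of the exterior of a knot $K$ an explicit constant $\mathcal{C}(K)$ such that all slopes $p/q$ with $|q|>\mathcal{C}(K)$ are characterising for $K$. We give a short proof of this theorem, with the same geometric constants, which treats all knots at once. It works by comparing the two meridians that a JSJ torus inherits from two surgery descriptions of one manifold. Apart from the knot complement theorem, it assumes no earlier result on characterising or cosmetic slopes, and it uses no Floer homology.
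\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset\sphere$, write $\sphere_K$ for its exterior and $\sphere_K(p/q)$ for the result of Dehn surgery of slope $p/q$. The slope is \emph{characterising} for $K$ if $K$ is the only knot whose $p/q$-surgery is orientation-preservingly homeomorphic to $\sphere_K(p/q)$.

All slopes of sufficiently large denominator have this property. This was proved for the unknot by Kronheimer, Mrowka, Ozsv\'ath and Szab\'o \cite{KMOS}, for hyperbolic knots by Lackenby \cite{Lac19}, for torus knots by McCoy \cite{McC} and for satellite knots by Sorya \cite{Sor}. Wakelin found an explicit threshold for hyperbolic knots \cite{Wak}, and Sorya and Wakelin then obtained one in general.

\begin{theorem}[Sorya--Wakelin \cite{SW}]\label{thm:main}
For each knot $K\subset\sphere$ there is a constant $\mathcal{C}(K)$, given explicitly by the geometry of the JSJ pieces of $\sphere_K$ and the way they are glued, such that every slope $p/q$ with $|q|>\mathcal{C}(K)$ is characterising for $K$.
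\end{theorem}

The existing proof is spread over \cite{KMOS,McC,Sor,Wak,SW}. Our purpose is to replace it by one short argument.

\subsection{The value of $\mathcal{C}(K)$}

We prove Theorem \ref{thm:main} in the following form.

\begin{theorem}\label{thm:value}
Let $K\subset\sphere$ be any knot and set $\mathcal{C}(K)=\max\{Q(K),R(K),S(K),G(K)\}$.

If $|q|>\mathcal{C}(K)$, then $p/q$ is characterising for $K$.
\end{theorem}

Here are the four constants. If $T$ is a JSJ torus or the boundary of $\sphere_K$, then $T$ bounds in $\sphere_K$ the exterior of a knot $J_T$, and so it carries a meridian $\mu_T$ and a longitude $\lambda_T$. The \emph{outermost} JSJ piece is the one containing $\partial\sphere_K$. Every piece has one \emph{outer} boundary torus, which faces $K$, and its other boundary tori are \emph{inner}. For a hyperbolic piece $X$, let $\sys(X)$ be the length of a shortest closed geodesic, let $l$ denote the length of a slope on a maximal cusp of $X$, and put
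\begin{align*}
\mathfrak{q}(X)&=\left\lfloor\sqrt{6\sqrt3\,\big(1.9793\cdot 2\pi/\sys(X)+28.78\big)}\right\rfloor,\\
\mathfrak{r}(X)&=\left\lfloor\sqrt3\,\max\{0,\ l(\lambda_T)\mid T\text{ an inner torus of }X\}\right\rfloor,\\
\mathfrak{s}(X)&=\left\lfloor\sqrt{6\sqrt3\,\big(2\pi/\sys(X)+28.78\big)}\right\rfloor.
\end{align*}

\begin{definition}\label{def:QRS}
Let $X_0$ be the outermost piece of $\sphere_J$ if $K$ is a cable of a non-trivial knot $J$, and the outermost piece of $\sphere_K$ otherwise. Put $Q(K)=\max\{34,\mathfrak{q}(X_0)\}$ if $X_0$ is hyperbolic and $Q(K)=0$ if not. With $X$ ranging over the hyperbolic pieces of $\sphere_K$, put
\[R(K)=\max\{1,\mathfrak{r}(X)\},\qquad S(K)=\max\{32,\mathfrak{s}(X)\mid X\text{ not outermost}\}.\]
\end{definition}

\begin{definition}
If $K$ is an iterated cable of a non-trivial torus knot $T_{a,b}$, and the first cabling is $C_{r,s}$, put $G(K)=\max\{|a|,|b|\}+|r|$. For $K=T_{a,b}$ itself, use this formula with $r=1$. For all other knots, put $G(K)=0$.
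\end{definition}

The constants $Q$, $R$ and $S$ are exactly those of \cite{SW}, where the slopes $\lambda_T$ are described as meridians of the link components along which companions are spliced. Since $G(K)=0$ whenever $\sphere_K$ has a hyperbolic piece, Theorem \ref{thm:value} contains the bound $\max\{Q,R,S\}$ of \cite[Theorem 1.2]{SW}. For the unknot, composite knots and knots with graph manifold exterior, \cite{SW} quotes from \cite{KMOS,McC,Sor} bounds with smaller absolute constants than our $32$. Those earlier refinements are neither used nor reproved here.

\subsection{Comparison with earlier work}

Suppose that $K$ and $K'$ have a common surgery $M$. Each of them singles out a \emph{surgered piece} in the JSJ decomposition of $M$. As in \cite{Lac19,Sor,SW}, one has to show that these pieces coincide and then recover the knot. We shorten both steps.

The hard case of the first step arises when the surgered piece of $K'$ is a filled cable space. In \cite{SW}, the manifold is cut along the boundary of that piece. A filling slope is then followed through the whole pattern space of $K$, using the analysis in \cite{Sor}, to contradict the cyclic surgery theorem \cite{CGLS}. We instead walk from one surgered piece towards the other and cut at the first piece which is not a cable space. On the cutting torus, the meridian coming from $K'$ is far from the longitude coming from $K$, for homological reasons. On the other hand, filling along a meridian never gives a hyperbolic manifold, so this slope is short. The bound $R(K)$ is thus read off from a single piece.

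For the second step, \cite{SW} identifies the links associated to the two surgered pieces, using \cite{Sor,Wak}, and then applies a cosmetic surgery theorem of Ni and Wu \cite{NW}. We only identify the core of the surgery, or else one fibre slope. The knot complement theorem then yields the knot and the slope together, so the question of cosmetic surgeries does not arise.

Several ingredients come from earlier work, and we include their short proofs. Recognising the core as a short geodesic is an idea from \cite{BHW,Lac19}, and Subsection \ref{sub:hyperbolic} is its effective version from \cite{Wak,SW}. Lemma \ref{lem:surgery} is a weak form of \cite[Proposition 3.6]{Sor}. Lemma \ref{lem:meridians} collects observations used in \cite{Lac19,Sor}; in particular, its formula is in \cite[Lemma 4.3]{Sor}. The use of the Casson--Walker invariant for torus knots follows \cite{NZ,McC}. Related JSJ arguments have recently been applied to unique surgery descriptions \cite{KS} and to the surgeries shared by a fixed pair of knots \cite{Sor26}.

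\subsection{Outline}
Section \ref{sec:prelim} states the general results on which we rely. Theorem \ref{thm:value} is proved in Section \ref{sec:proof}. Section \ref{sec:examples} records a small improvement of $R(K)$ given by the proof, with an example.

\section{Preliminaries}\label{sec:prelim}

Knots are unoriented, $\cong$ denotes an orientation-preserving homeomorphism, and $\Delta$ is the geometric intersection number of two slopes. The slope $p/q$ is $\pm(p\mu+q\lambda)$, with $p$ and $q$ coprime; note that $p\neq0$ when $|q|>1$. Hyperbolic manifolds are complete and of finite volume. We count the unknot as the torus knot $T_{1,1}$ and $\sphere$ as a lens space.

\subsection{Satellite knots}

For a non-trivial knot $J$ and $s\geq2$, the \emph{cable} $C_{r,s}(J)$ is the curve of slope $r/s$ on the boundary of a tubular neighbourhood $\nu(J)$. It has winding number $s$ in $\nu(J)$.

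\begin{theorem}[Gordon--Luecke \cite{GL}]\label{thm:GL}
An orientation-preserving homeomorphism $\sphere_J\to\sphere_{J'}$ between exteriors of non-trivial knots takes meridian to meridian. Consequently $J=J'$, and each slope $p/q$ is taken to the slope $p/q$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.3]{Gor}}]\label{lem:homology}
Let $N$ be obtained from $\nu(J)$ by $p/q$-surgery on a knot $K\subset\nu(J)$ of winding number $w$. Then $H_1(N)=\Z\oplus\Z/\gcd(p,w)$, and $p\mu_J+qw^2\lambda_J$ vanishes in $H_1(N)$.
\end{lemma}

\begin{proof}
The group $H_1(\nu(J)\setminus K)$ has basis $\mu_K,\lambda_J$, with $\mu_J=w\mu_K$ and $\lambda_K=w\lambda_J$. The surgery adds the relation $p\mu_K+qw\lambda_J=0$. This gives the group, and multiplying the relation by $w$ gives the second claim.
\end{proof}

\subsection{JSJ decompositions}

We use three standard facts; see \cite[Sections 1.5--1.7]{AFW} and \cite[Chapter VI]{Jac}. All manifolds are compact and orientable.
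\begin{itemize}
\item The JSJ tori of an irreducible $3$-manifold with empty or toroidal boundary are unique up to isotopy. Suppose that disjoint incompressible tori cut the manifold into hyperbolic and Seifert fibred pieces, none of which is $T^2\times I$. They are the JSJ tori if and only if no two adjacent pieces have Seifert fibrations with the same fibre slope on a common torus.
\item A Seifert fibre space with non-empty boundary, other than a solid torus or $T^2\times I$, has only one fibration up to isotopy, with one exception. The space fibring over $D^2(2,2)$ has exactly one more fibration, whose base is a M\"obius band and whose fibre is rationally nullhomologous.
\item A Seifert fibre space over $S^2(e_1,e_2,e_3)$ with finite first homology is a lens space if and only if some $e_i=1$. Otherwise, it determines the unordered triple $e_1,e_2,e_3$.
\end{itemize}

\begin{theorem}[{\cite[Proposition 2.4, Theorem 4.18]{Bud}}]\label{thm:pieces}
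The JSJ pieces of a knot exterior are arranged in a tree, and each is of one of the following types.
\begin{enumerate}
\item The exterior of a torus knot $T_{a,b}$. It fibres over $D^2(|a|,|b|)$ with fibre slope $ab/1$.
\item A \emph{cable space}. It fibres over an annulus with one cone point, of order $s\geq2$. The knot of its outer torus is the cable $C_{r,s}$ of the knot of its inner torus, and the fibre has slope $rs/1$ on the outer torus and $r/s$ on the inner one.
\item A \emph{composing space}. It fibres over a planar surface with at least three boundary components and no cone points, and the fibre is the meridian on every boundary torus.
\item A hyperbolic manifold.
\end{enumerate}
Filling a piece along the meridian of its outer torus gives the exterior of a possibly empty unlink.
\end{theorem}

Neither an unlink exterior nor any of its Dehn fillings is hyperbolic, because their fundamental groups are free products of cyclic groups.

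\subsection{Hyperbolic geometry}

Fix a boundary torus of a hyperbolic $3$-manifold $X$, and let $A$ be the area of the boundary of the corresponding maximal cusp. A slope $\sigma$ on this torus has length $l(\sigma)$ and \emph{normalised length} $\hat l(\sigma)=l(\sigma)/\sqrt A$. It is \emph{exceptional} if the filling $X(\sigma)$ is not hyperbolic.

\begin{lemma}\label{lem:length}
Let $\sigma$ and $\tau$ be slopes on the same boundary torus of $X$, with $\tau$ exceptional. Then
\[\Delta(\sigma,\tau)\leq\sqrt3\,l(\sigma)\qquad\text{and}\qquad\Delta(\sigma,\tau)^2\leq6\sqrt3\,\hat l(\sigma)^2.\]
If $\sigma$ is also exceptional, then $\Delta(\sigma,\tau)\leq10$.
\end{lemma}

\begin{proof}
Exceptional slopes have length at most $6$, by the $6$-theorem \cite{Ago,Lac00} and geometrisation. Also $A\geq2\sqrt3$ by \cite[Theorem 1.2]{GHMTY}. All three claims now follow from the Euclidean inequality $A\,\Delta(\sigma,\tau)\leq l(\sigma)\,l(\tau)$.
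\end{proof}

\begin{theorem}\label{thm:fps}
Let $X$ be a hyperbolic $3$-manifold.
\begin{enumerate}
\item If $\sigma$ is a slope on one boundary torus of $X$ with $\hat l(\sigma)>10.1$, then $X(\sigma)$ is hyperbolic and the core of the filling is isotopic to a simple closed geodesic of length less than $2\pi/(\hat l(\sigma)^2-28.78)$.
\item If $\gamma$ and $\gamma'$ are distinct simple closed geodesics in $X$, both of length at most $0.0735$, then the complete hyperbolic metric on $X\setminus\gamma$ has a closed geodesic at most $1.9793$ times as long as $\gamma'$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 5.17 and Corollary 6.13]{FPS}, building on \cite{HK}. Part (ii) is \cite[Corollary 7.20]{FPS}, which applies because $0.104$ is a Margulis number for $X$ \cite{Mey}, so that $\gamma$ and $\gamma'$ are disjoint.

\subsection{Dehn surgery}

Given $K$ and $p/q$, we first remove a cabling which the surgery undoes. If $K=C_{u,t}(J)$ and $|p-qut|=1$, put $\hK=J$. In every other case, put $\hK=K$ and $t=1$. By \cite[Corollary 7.3]{Gor},
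\[\sphere_K(p/q)\cong\sphere_{\hK}(p/n),\qquad\text{where } n=qt^2.\]
Let $Y$ be the outermost piece of $\sphere_{\hK}$. The \emph{surgered piece} is $Z=Y(p/n)$, and the \emph{dual knot} $k\subset Z$ is the core of this filling.

\begin{lemma}\label{lem:surgery}
Suppose that $|q|>10$.
\begin{enumerate}
\item If $Y$ is hyperbolic, then so is $Z$.
\item If $Y$ is Seifert fibred with outer fibre slope $\phi$, then the fibration extends to $Z$ with $k$ as a fibre of order $\Delta(p/n,\phi)$. This order is at least $2$ unless $K$ is a torus knot.
\item The JSJ tori of $\sphere_{\hK}(p/n)$ are those of $\sphere_{\hK}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The slope $1/0$ is exceptional by Theorem \ref{thm:pieces}, so $p/n$ is not, by Lemma \ref{lem:length}.

(ii) The slope $\phi$ is meridional or integral, so it differs from $p/n$ and the fibration extends. If $\phi=1/0$, the order is $|n|\geq2$. Suppose that $\phi=m/1$ and $|p-nm|=1$. If $t>1$, comparing with $|p-qut|=1$ gives $|qt(u-tm)|\leq2$, so $t$ divides $u$, which is false. Hence $\hK=K$. By the definition of $\hK$, the piece $Y$ is then not a cable space, so $K$ is a torus knot.

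(iii) If $Z$ is closed, neither manifold has JSJ tori. Otherwise, (i) and (ii) show that $Z$ is irreducible with incompressible boundary and is not $T^2\times I$. So the surgered manifold is irreducible and the tori remain incompressible. Their fibre slopes are unchanged, and we need only check the second fibration of $Z$ when $Y$ is a cable space and $Z$ fibres over $D^2(2,2)$. By Lemma \ref{lem:homology}, its fibre has slope $p/(4n)$ on $\partial Z$. This is neither meridional nor integral, so it is not the outer fibre slope of the adjacent piece.
\end{proof}

\section{Establishing the bound $\mathcal{C}(K)$}\label{sec:proof}

Throughout this section, $|q|>\mathcal{C}(K)\geq32$ and $\sphere_K(p/q)\cong\sphere_{K'}(p/q)$. Define $\hK,t,n,Y,Z,k$ from $K$ as above, and define $\hK',t',n',Y',Z',k'$ from $K'$. By Lemma \ref{lem:surgery}, we may make an identification of oriented manifolds
\[M=\sphere_{\hK}(p/n)=\sphere_{\hK'}(p/n')\]
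under which the JSJ tori of the two knot exteriors coincide. Every piece of $M$ other than $Z$ is then a piece of $\sphere_{\hK}$, with outer torus facing $Z$. The same holds for $Z'$ and $\sphere_{\hK'}$.

\begin{proposition}\label{prop:key}
We have $\hK=\hK'$ and $n=n'$.
\end{proposition}

When $\hK$ and $\hK'$ are non-trivial, \emph{it is enough to show that $k$ and $k'$ are isotopic in $M$}. Indeed, an isotopy gives an orientation-preserving homeomorphism $\sphere_{\hK}\to\sphere_{\hK'}$ taking $p/n$ to $p/n'$, and Theorem \ref{thm:GL} applies. We divide the proof according to the type of $Y'$.

\subsection{The hyperbolic case}\label{sub:hyperbolic}

Put $\varepsilon=2\pi\big/\big(q^2/(6\sqrt3)-28.78\big)$. The definitions of $\mathfrak{s}$ and $\mathfrak{q}$ say that
\[|q|>\mathfrak{s}(X)\implies\varepsilon<\sys(X),\qquad|q|>\mathfrak{q}(X)\implies1.9793\,\varepsilon<\sys(X).\]

\begin{proof}[Proof of Proposition \ref{prop:key} when $Y'$ is hyperbolic]
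Lemma \ref{lem:length}, with $\tau=1/0$, gives $\hat l(p/n')^2\geq q^2/(6\sqrt3)>10.1^2$. By Theorem \ref{thm:fps}(i), the knot $k'$ is isotopic in $Z'$ to a geodesic $\gamma'$ of length less than $\varepsilon$. Since $|q|>S(K)$, no non-outermost piece of $\sphere_K$ has so short a geodesic. Hence $Z'=Z$.

It follows that $Y$ is hyperbolic, so it is the piece $X_0$ of Definition \ref{def:QRS}. Thus $|q|\geq35$ and $\varepsilon<0.0735$. As before, $k$ is isotopic in $Z$ to a geodesic $\gamma$ of length less than $\varepsilon$. If $\gamma\neq\gamma'$, then Theorem \ref{thm:fps}(ii) gives $\sys(Y)=\sys(Z\setminus\gamma)<1.9793\,\varepsilon$, contradicting $|q|>\mathfrak{q}(Y)$. So $k$ and $k'$ are isotopic.
\end{proof}

\subsection{The cable and composing cases}

Each JSJ torus $T$ of $M$ receives a knot $J_T$, a meridian $\mu$ and a longitude $\lambda$ from $\hK$. Likewise it receives $J'_T$, $\mu'$ and $\lambda'$ from $\hK'$.

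\begin{lemma}\label{lem:meridians}
Let $w$ be the winding number of $\hK'$ in $\nu(J'_T)$.
\begin{enumerate}
\item If $T$ does not separate $Z$ from $Z'$, then $J_T=J'_T$ and $(\mu,\lambda)=\pm(\mu',\lambda')$.
\item If $T$ separates $Z$ from $Z'$, then $\Delta(\lambda,\mu')=|n'|w^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), one side of $T$ is the exterior of both $J_T$ and $J'_T$, so we may apply Theorem \ref{thm:GL}. In (ii), the side containing $Z'$ is the exterior of $J_T$, and it is also obtained by $p/n'$-surgery on $\hK'\subset\nu(J'_T)$. Its first homology is $\Z$, so $\gcd(p,w)=1$ by Lemma \ref{lem:homology}. The nullhomologous class $p\mu'+n'w^2\lambda'$ is therefore primitive and equals $\pm\lambda$.
\end{proof}

\begin{lemma}\label{lem:same}
If $Y'$ is a cable space or a composing space, then $Z=Z'$.
\end{lemma}

\begin{proof}
Suppose that $Z\neq Z'$. If $Y'$ were a composing space, then $Z'$ would have a singular fibre and at least two boundary tori, so as a piece of $\sphere_{\hK}$ it would be a cable space. On the inner torus of this cable space the fibre would equal $\mu'$ but not $\mu$, contrary to Lemma \ref{lem:meridians}(i). By symmetry, $Y$ is not a composing space either.

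So $Y'$ is a cable space and $Z'$ has a single boundary torus. As a piece of $\sphere_{\hK}$, it is therefore the exterior of a non-trivial torus knot $T_{a,b}$. Starting from $Z'$, walk through the pieces of $\sphere_{\hK}$ to $Y$.

\smallskip
\emph{Case 1: after leaving $Z'$, we meet a piece which is not a cable space.} Let $X$ be the first one, and let $T$ be the inner torus through which we enter it. Then $\hK'$ is an iterated cable of $J'_T$, so $w\geq2$, and Lemma \ref{lem:meridians}(ii) gives
\[\Delta(\lambda,\mu')\geq4|q|.\]
If $X$ were a composing space, then $X\neq Y$, so $X$ would be a composing space of both knot exteriors. Its fibre would be both $\mu$ and $\mu'$, giving $\Delta(\lambda,\mu')=1$. Hence $X$ is hyperbolic.

We claim that $\mu'$ is exceptional for $X$. If $X\neq Y$, then $X$ is a piece of $\sphere_{\hK'}$ with outer torus $T$, so $X(\mu')$ is an unlink exterior. If $X=Y$, consider the fillings of $Y(\mu')$ along the slopes $p/n$ and $1/0$ on $\partial\sphere_{\hK}$. The first is $Z(\mu')$, which is an unlink exterior for the reason just given. The second is a filling of the unlink exterior $Y(1/0)$. These two non-hyperbolic fillings are at distance $|n|>10$, so $Y(\mu')$ is not hyperbolic by Lemma \ref{lem:length}. This proves the claim. Applying Lemma \ref{lem:length} to the torus $T$ of $X$, we obtain
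\begin{equation}\label{eq:R}
4|q|\leq\Delta(\lambda,\mu')\leq\sqrt3\,l(\lambda),
\end{equation}
which contradicts $|q|>R(K)$.

\smallskip
\emph{Case 2: we meet only cable spaces.} Then $K$ is an iterated cable of $T_{a,b}$, with first cabling $C_{r,s}$, say. Take $T=\partial Z'$ and write $\mu'=x\mu+y\lambda$, so that $|x|=|n'|w^2$.

The fibre $ab\mu+\lambda$ of $Z'$ is the inner fibre of the cable space $Y'$, so its distance from $\mu'$ is $|x-aby|=w$. Moreover, $w$ is the order of a singular fibre of $Z'$, so $w\in\{|a|,|b|\}$. The piece of $M$ on the other side of $T$ has fibre $r\mu+s\lambda$ and has a singular fibre. As a piece of $\sphere_{\hK'}$ it is thus a cable space or a torus knot exterior, with outer torus $T$. Its outer fibre slope is integral, which means that $|sx-ry|=1$. Now $r-abs\neq0$, since $r$ is coprime to $s\geq2$, and
\[x\,(r-abs)=r\,(x-aby)-ab\,(sx-ry).\]
Hence $|q|w^2\leq|x|\leq|r|w+|ab|\leq w\,G(K)$, which contradicts $|q|>G(K)$.
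\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} when $Y'$ is a cable space or a composing space]
By Lemma \ref{lem:same}, $Z=Z'$. So $Y$ is Seifert fibred, and counting boundary tori shows that it has the same type as $Y'$. The two resulting fibrations of $Z$ have orientable bases, so they are isotopic.

If $Y$ and $Y'$ are composing spaces, then each of $k$ and $k'$ is the only singular fibre of its fibration, so they are isotopic.

If they are cable spaces, apply Lemma \ref{lem:meridians}(i) to $T=\partial Z$. The fibre has the same slope $r/s$ in both coordinate systems, so $\hK=C_{r,s}(J_T)=\hK'$. By Lemma \ref{lem:homology}, the unique slope on $T$ which is rationally nullhomologous in $Z$ is both $p/(ns^2)$ and $p/(n's^2)$. Hence $n=n'$.
\end{proof}

\subsection{The torus knot case}

Here we use the surgery formula for the Casson--Walker invariant \cite{BL}. It implies that two knots with the same oriented $p/q$-surgery, where $p,q\neq0$, have symmetrised Alexander polynomials with the same second derivative at $1$. For $T_{a,b}$, this number is $(a^2-1)(b^2-1)/12$.

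\begin{proof}[Proof of Proposition \ref{prop:key} when $Y'$ is a torus knot exterior]
Now $M$ is Seifert fibred, so $\hK$ is also a torus knot by Lemma \ref{lem:surgery}. Write $\hK=T_{a,b}$ and $\hK'=T_{c,d}$. Then $M$ fibres over both $S^2(|a|,|b|,e)$ and $S^2(|c|,|d|,e')$, where $e=|p-nab|$ and $e'=|p-n'cd|$. If $e=e'$, then $nab=n'cd$, because the alternative $2p=nab+n'cd$ would make $q$ divide $2$. As $n$ and $n'$ have the same sign, it therefore suffices to prove that
\begin{equation}\label{eq:torus}
e=e'\qquad\text{and}\qquad\{|a|,|b|\}=\{|c|,|d|\}.
\end{equation}

Suppose that $t>1$ or $t'>1$. By Lemma \ref{lem:surgery}(ii), one of the fibrations has three singular fibres. So the two triples agree up to order, and all their entries exceed $1$. Also $p\equiv\pm1\pmod q$, so $e'\equiv\pm1\pmod q$, and
\[e'\geq|q|-1\geq G(K)>\max\{|a|,|b|\}.\]
This forces $e'=e$, and \eqref{eq:torus} follows.

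Suppose that $t=t'=1$. The Casson--Walker invariant gives
\begin{equation}\label{eq:casson}
(a^2-1)(b^2-1)=(c^2-1)(d^2-1).
\end{equation}
If either knot is trivial then both are, and we are done, so assume that neither is. If $M$ is a lens space, then $e=e'=1$. Hence $ab=cd$, and \eqref{eq:casson} gives $a^2+b^2=c^2+d^2$, which proves \eqref{eq:torus}. If $M$ is not a lens space, then the triples agree, so the pairs $\{|a|,|b|\}$ and $\{|c|,|d|\}$ share an element. By \eqref{eq:casson} the pairs are equal, and then $e=e'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:value}}

It remains to restore the cabling.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:value}]
Proposition \ref{prop:key} gives $\hK=\hK'$ and $qt^2=qt'^2$, so $t=t'$. If $t=1$, then $K=K'$. Otherwise $K=C_{u,t}(\hK)$ and $K'=C_{u',t}(\hK)$, with $|p-qut|=|p-qu't|=1$. Then $|qt(u-u')|\leq2$, so $u=u'$ and again $K=K'$.
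\end{proof}

\section{Examples}\label{sec:examples}

The constant $R(K)$ was used only to contradict \eqref{eq:R}. That inequality has a factor of $4$ to spare, and it arises only for certain tori.

\begin{corollary}\label{cor:refined}
In Theorem \ref{thm:value}, one may replace $R(K)$ by $\max\{0,\lfloor\sqrt3\,l(\lambda_T)/4\rfloor\}$, where $T$ ranges over those inner tori of hyperbolic pieces for which $J_T$ is a torus knot or an iterated cable of one. \qed
\end{corollary}

\begin{example}
If no JSJ piece of $\sphere_K$ is a torus knot exterior, then $|q|>\max\{Q(K),S(K)\}$ suffices. The only geometric quantities in this bound are systoles.
\end{example}

\begin{example}
Consider the knot $K=B_{-5,2}(W_{-7}(3_1),4_1\#6_1)$ of \cite[Section 5]{SW}, built from twisted copies of the Borromean rings and the Whitehead link. The values computed there are $Q(K)=34$, $R(K)=36$ and $S(K)=32$. Corollary \ref{cor:refined} replaces $R(K)$ by a number no larger than $9$, which lowers the bound for $K$ from $36$ to $34$.
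\end{example}

\end{document}
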